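\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\d{\partial}
\def\conn{\mathbin{\#}}
\def\CFKi{\operatorname{CFK}^\infty}
\def\Vl{\underline{V}_0}
\def\Vu{\overline{V}_0}

\title{Upsilon and the correction terms of large connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Upsilon function of a knot determines the growth, under repeated connected sum, of the correction terms $V_s$, of the invariant $\nu^+$, and of the two involutive correction terms. The error is at most twice the largest genus of a summand, however many summands there are. Hence none of these invariants improves on the lower bound that $\Upsilon$ gives for the stable $4$-genus. We also classify the real-valued concordance homomorphisms that respect the $\nu^+$ ordering: they are the integrals of $-\Upsilon_K(t)/t$ against finite positive measures.
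\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable $4$-genus} of a knot $K \subset S^3$ is the limit of $g_4(nK)/n$, where $nK$ is the connected sum of $n$ copies of $K$ and $g_4$ is the smooth slice genus \cite{LivStable}. A lower bound for $g_4$ gives one for the stable $4$-genus, provided that it can be evaluated on $nK$ for large $n$. This is automatic for an additive invariant, but several of the strongest bounds from Heegaard Floer homology are not additive. In this paper we compute how they grow.

The additive bound comes from the piecewise linear function $\Upsilon_K \colon [0,2] \to \R$ of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS}. It defines a homomorphism on the concordance group $\cC$, satisfies $\Upsilon_K(t) = \Upsilon_K(2-t)$, and equals $-\tau(K)t$ near $t=0$. Thus
\[
f_K(t) = -\Upsilon_K(t)/t, \qquad f_K(0) = \tau(K),
\]
is a continuous function on $[0,1]$. The number $\max |f_K|$ is a lower bound for $g_4(K)$, and hence for the stable $4$-genus.

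The non-additive bounds come from correction terms. The concordance invariants $V_s(K)$, for $s \in \Z$, determine the $d$-invariants of the positive surgeries on $K$ \cite{Ras, NiWu}; for instance, $d(S^3_1(K)) = -2V_0(K)$. The least $s \ge 0$ with $V_s(K) = 0$ is the invariant $\nu^+(K) \le g_4(K)$ of Hom and Wu \cite{HomWu}. Hendricks and Manolescu \cite{HM} defined involutive refinements $\Vu(K) \le V_0(K) \le \Vl(K)$, which Juh\'asz and Zemke \cite{JZ} used to bound $g_4$. All of these invariants can detect knots that $\Upsilon$ misses, so it is natural to ask whether their advantage survives stabilization.

\begin{question}\label{q:main}
What are the growth rates of $V_s(nK)$, $\nu^+(nK)$, $\Vl(nK)$, and $\Vu(nK)$? Do they ever give a better bound on the stable $4$-genus than $\Upsilon_K$ does?
\end{question}

We answer both parts for every knot. Set
\[
L_K(s) = \max_{0 \le t \le 2} \frac{-\Upsilon_K(t) - st}{2}, \qquad S(K) = \max\{0, \max f_K\}.
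\]

\begin{theorem}\label{thm:main}
Suppose that $K$ is concordant to a connected sum of any number of knots, each of Seifert genus at most $g$. Then:
\begin{enumerate}
\item\label{it:V} $L_K(s) \le V_s(K) \le L_K(s) + g$ for every $s \in \Z$;
\item\label{it:nu} $S(K) \le \nu^+(K) \le S(K) + 2g$;
\item\label{it:inv} $L_K(0) \le \Vl(K) \le L_K(0) + 2g$ and $|\Vu(K) + \frac12 \Upsilon_K(1)| \le g$.
\end{enumerate}
\end{theorem}

The errors do not depend on the number of summands. Since $\Upsilon$ is additive and $L_K$ is Lipschitz, we obtain the following.

\begin{corollary}\label{cor:limits}
For every knot $K$ and every $s \in \R$, as $n \to \infty$ we have
\begin{align*}
V_{\lfloor sn \rfloor}(nK) &= nL_K(s) + O(1), & \nu^+(nK) &= nS(K) + O(1), \\
\Vl(nK) &= -\tfrac{n}{2} \min \Upsilon_K + O(1), & \Vu(nK) &= -\tfrac n2 \Upsilon_K(1) + O(1).
\end{align*}
In particular, $\nu^+$ is bounded on the subgroup of $\cC$ generated by $K$ if and only if $\Upsilon_K \equiv 0$.
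\end{corollary}

The lower bounds in parts \eqref{it:V} and \eqref{it:nu} are elementary and known; compare \cite[Proposition 4.7]{OSS}. Earlier results in the other direction concern knots built from L-space knots, whose Floer complexes are staircases. Borodzik and Hedden \cite{BH} showed that for a sum of L-space knots, $\Upsilon$ is a Legendre transform of the sequence $V_s$. Bodn\'ar, Celoria, and Golla \cite{BCG} computed $\nu^+$ for a difference of two L-space knots, and proved that $\nu^+$ is subadditive in general. Golla and Marengon \cite{GM} bounded the nonorientable slice genus using $\min_{s \ge 0}(s + 2V_s)$ and its stabilization, which they evaluated for a difference of torus knots. To our knowledge, none of these growth rates had been determined for a general knot.

\begin{example}\label{ex:GM}
By Theorem \ref{thm:main} \eqref{it:V} and the symmetry of $\Upsilon$, the quantity $\min_{s \ge 0}(s + 2V_s(K))$ lies between $-\min \Upsilon_K$ and $-\min\Upsilon_K + 2g$. So the stabilization of Golla and Marengon is always $-\min \Upsilon_K$, up to their mirror convention.

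For $K = T_{5,6} \conn -T_{2,3}$, the function $-\Upsilon_K$ takes the values $0, \frac{18}5, \frac{26}5, 5$ at $t = 0, \frac25, \frac45, 1$ and is linear in between. Hence
\[
V_0(nK) = \tfrac{13}{5}n + O(1), \qquad \Vu(nK) = \tfrac52 n + O(1).
\]
In particular, $V_0 - \Vu$ can grow linearly on the multiples of a knot, whereas $\Vl - V_0$ never does.
\end{example}

\begin{example}\label{ex:Allen}
The knot $K = T_{5,7} \conn -T_{2,5} \conn -T_{5,6}$ has $\Upsilon_K \equiv 0$ \cite{FK}. Allen \cite{Allen} showed that its Floer complex is not stably trivial, so $\nu^+(K)$ or $\nu^+(-K)$ is positive \cite{HomSurvey}. Theorem \ref{thm:main} gives $\nu^+(nK) \le 24$ for every $n \in \Z$.
\end{example}

The same argument applies to a whole class of invariants. Following Sato \cite{Sato}, write $K \preceq J$ if $\nu^+(K \conn -J) = 0$, and call a function $F \colon \cC \to \R$ \emph{monotone} if $K \preceq J$ implies $F(K) \le F(J)$. The invariants $\tau$, $-\Upsilon(t)$, $V_s$, and $\nu^+$ are all monotone.

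\begin{theorem}\label{thm:monotone}
$ $
\begin{enumerate}
\item\label{it:F} Let $F$ be monotone, with $F \le g_4$. If $K$ is as in Theorem \ref{thm:main} and $g \ge 1$, then $F(K) \le \lceil S(K) \rceil + 2g$. Thus $\limsup F(nK)/n \le S(K)$ for every knot $K$.
\item\label{it:hom} A homomorphism $\varphi \colon \cC \to \R$ is monotone if and only if there is a finite positive Borel measure $\mu$ on $[0,1]$ such that $\varphi(K) = \int f_K \, d\mu$ for all $K$.
\end{enumerate}
\end{theorem}

A \emph{slice-torus invariant} is a homomorphism $\cC \to \R$ that is bounded above by $g_4$ and equals $g_4$ on positive torus knots \cite{Lewark}.

\begin{corollary}\label{cor:tau}
The only slice-torus invariant that is bounded above by $\nu^+$ is $\tau$.
\end{corollary}

The difficulty in Theorem \ref{thm:main} lies in the upper bounds. Each value of $\Upsilon_K$ provides a cycle in $\CFKi(K)$ supported in a half-plane, but an upper bound for $V_s$ requires one cycle supported in a quadrant. We assemble such a cycle from the cycles for all the slopes at once. It is convenient to rescale, and to set
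\[
\gamma_K(\theta) = -\tfrac12 \Upsilon_K(2\theta), \qquad 0 \le \theta \le 1.
\]
The cost of the assembly is measured by a second function $\beta_K(\theta) \ge 0$, the \emph{boundary depth} of the filtration that defines $\gamma_K(\theta)$; see Definition \ref{def:beta}. In Sections \ref{sec:depth}, \ref{sec:gluing}, and \ref{sec:involutive} we prove the following three results.

\begin{proposition}\label{prop:depth}
For all knots $K, J$ and all $\theta \in [0,1]$,
\[
\beta_K(\theta) \le 2g(K) \min\{\theta, 1-\theta\} \quad \text{and} \quad \beta_{K \conn J}(\theta) \le \max\{\beta_K(\theta), \beta_J(\theta)\}.
\]
\end{proposition}

\begin{proposition}\label{prop:V}
For every knot $K$ and every $s \in \Z$,
\[
\max_\theta \big(\gamma_K(\theta) - s\theta\big) \le V_s(K) \le \sup_\theta \big(\gamma_K(\theta) + \beta_K(\theta) - s\theta\big).
\]
\end{proposition}

\begin{proposition}\label{prop:inv}
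For every knot $K$,
\[
\Vl(K) \le \sup_\theta \big(\gamma_K(\theta) + 2\beta_K(\theta)\big) \quad\text{and}\quad |\Vu(K) - \gamma_K(\tfrac12)| \le \beta_K(\tfrac12).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quantities in the statement are concordance invariants, so we may assume that $K$ is the connected sum itself. Proposition \ref{prop:depth} gives
\begin{equation}\label{eq:beta}
\beta_K(\theta) \le 2g\min\{\theta, 1-\theta\} \le g.
\end{equation}
Since $L_K(s) = \max_\theta(\gamma_K(\theta) - s\theta)$, part \eqref{it:V} follows from Proposition \ref{prop:V}. Part \eqref{it:inv} follows from Proposition \ref{prop:inv} and the inequality $V_0 \le \Vl$.

For part \eqref{it:nu}, the symmetry of $\Upsilon$ shows that $S(K)$ is the least number $S$ with $\gamma_K(\theta) \le S\theta$ for all $\theta \in [0,1]$. If $V_s(K) = 0$, then $\gamma_K(\theta) \le s\theta$ for all $\theta$, so $S(K) \le s$. Conversely, let $s = \lfloor S(K) \rfloor + 2g$. By \eqref{eq:beta},
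\[
\gamma_K(\theta) + \beta_K(\theta) - s\theta \le \theta\big(S(K) - \lfloor S(K) \rfloor\big) \le S(K) - \lfloor S(K) \rfloor < 1.
\]
As $V_s(K)$ is a nonnegative integer, Proposition \ref{prop:V} shows that it vanishes.
\end{proof}

Boundary depth was introduced by Usher in Hamiltonian Floer theory, and he studied its behavior under products \cite{Usher}; see also \cite{UZ}. The chains that we use to pass from one slope to the next are those underlying the secondary Upsilon invariants of Kim and Livingston \cite{KL}. Hom, Levine, and Lidman \cite{HLL} used the device of bounding a discrepancy by a torsion order that behaves as a maximum under connected sum, in their case for $d$-invariants of $1/n$ surgeries. A related torsion order appears in \cite{DHST}. The new point here is that the costs incurred at different slopes do not add up.

We end with some remarks on the scope of these results.

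\begin{remark}
Some error term is necessary. In Section \ref{sec:monotone} we show that the torus knot $T_{2k,2k+1}$ has $V_0 - L(0) = k/2$ and attains the upper bound in Proposition \ref{prop:V} at $s=0$. This gap is of order $\sqrt g$. We do not know whether the linear dependence on $g$ in Theorem \ref{thm:main} is optimal.
\end{remark}

\begin{remark}
Our results determine lower bounds for the stable $4$-genus, not the stable $4$-genus itself. Theorem \ref{thm:monotone} says nothing about invariants that are not monotone. Among involutive invariants, we treat only $\Vl$ and $\Vu$.
\end{remark}

\subsection*{Organization}
Section \ref{sec:depth} fixes notation and proves Proposition \ref{prop:depth}. Section \ref{sec:gluing} contains the gluing argument and the proof of Proposition \ref{prop:V}. In Section \ref{sec:involutive} we make this argument compatible with the involution and prove Proposition \ref{prop:inv}. Section \ref{sec:monotone} proves Theorem \ref{thm:monotone} and Corollary \ref{cor:tau}. Throughout, $\F = \Z/2\Z$.

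\section{Boundary depth and connected sums}\label{sec:depth}

In this section we recall the knot Floer complex, define $\beta_K$, and prove Proposition \ref{prop:depth}.

The complex $C = \CFKi(K)$ of \cite{OSknots, Ras} is a finitely generated free graded complex over $\F[U,U^{-1}]$, well defined up to filtered chain homotopy equivalence. It has an $\F$-basis, closed under $U^{\pm1}$, each element of which has a grading and a position $(i,j) \in \Z^2$. The action of $U$ lowers the grading by $2$ and the position by $(1,1)$. The differential lowers the grading by $1$ and does not increase $i$ or $j$. The part $C_n$ in grading $n$ is finite-dimensional. We write $C\{i \le a\}$ for the subcomplex spanned by the basis elements with $i \le a$, and similarly for other regions.

We use four standard facts; see \cite{HomSurvey} for the first three and \cite{HM} for the last.

\begin{enumerate}
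\item[(F1)] We have $H_*(C) \cong \F[U,U^{-1}]$, with $1$ in grading $0$. For each $a$, the inclusions of $C\{i \le a\}$ and $C\{j \le a\}$ in $C$ are injective on homology. Each of the two images contains $1$ exactly when $a \ge 0$.
\item[(F2)] There is a model for $C$ in which every basis element has $|j-i| \le g(K)$.
\item[(F3)] $\CFKi(K \conn J)$ is filtered chain homotopy equivalent to the tensor product $\CFKi(K) \otimes_{\F[U,U^{-1}]} \CFKi(J)$, in which positions add.
\item[(F4)] There is a grading-preserving, $U$-equivariant chain homotopy equivalence $\iota = \iota_K \colon C \to C$ that takes $C\{i \le a, j \le c\}$ into $C\{i \le c, j \le a\}$ for all $a,c$.
\end{enumerate}

A \emph{generator} is a cycle in $C_0$ that represents $1$. The sum of two generators is a boundary, and every cycle in $C_1$ is a boundary. In these terms,
\begin{equation}\label{eq:Vdef}
V_s(K) = \min\{a \in \Z \mid C\{i \le a,\ j \le a+s\} \text{ contains a generator}\}.
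\end{equation}

For a chain $y$, let $\ell_\theta(y)$ be the maximum of $(1-\theta)i + \theta j$ over the basis elements that occur in $y$, with $\ell_\theta(0) = -\infty$. Livingston's description of $\Upsilon$ \cite{LivUps} says that
\begin{equation}\label{eq:gammadef}
\gamma_K(\theta) = \min\{\ell_\theta(w) \mid w \text{ is a generator}\}.
\end{equation}
By (F1), $\gamma_K(0) = \gamma_K(1) = 0$. By (F4), $\ell_\theta(\iota y) \le \ell_{1-\theta}(y)$ for every chain $y$.

\begin{definition}\label{def:beta}
The \emph{boundary depth} $\beta_K(\theta)$ is the least $r \ge 0$ such that every homogeneous boundary $z \in C$ can be written as $z = \d y$ with $\ell_\theta(y) \le \ell_\theta(z) + r$.
\end{definition}

Up to powers of $U$ there are only finitely many homogeneous chains, so the least such $r$ exists. It does not depend on the model. Indeed, suppose that $p \colon C \to C'$ and $q \colon C' \to C$ are filtered chain maps with $qp = 1 + \d k + k\d$ and $k$ filtered. If $z$ is a boundary and $pz = \d y'$, then $z = \d(qy' + kz)$. So the boundary depth of $C$ is at most that of $C'$, and the reverse inequality follows by symmetry.

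\begin{lemma}\label{lem:homotopy}
Fix $\theta$. There are $U$-equivariant maps $\pi, h \colon C \to C$, of degrees $0$ and $1$, such that
\[
\d h + h\d = 1 + \pi, \qquad \d\pi = \pi\d = 0.
\]
Moreover, $\pi$ does not increase $\ell_\theta$, and $h$ increases $\ell_\theta$ by at most $\beta_K(\theta)$.
\end{lemma}

\begin{proof}
For $n = 0,1$, the space $C_n$ carries two flags. One consists of the sublevel sets of $\ell_\theta$, and the other is $B_n \subset Z_n \subset C_n$, given by the boundaries and the cycles. Any two flags in a finite-dimensional vector space have a common adapted basis. Such a basis gives a splitting
\[
C_n = B_n \oplus E_n \oplus D_n, \qquad Z_n = B_n \oplus E_n,
\]
whose three projections do not increase $\ell_\theta$. Transport these splittings to all gradings by powers of $U$.

Let $\pi$ be the projection onto $E$. Let $h$ be the projection onto $B$ followed by the inverse of the isomorphism $\d \colon D \to B$. The displayed identities are immediate. If $z \in B$ and $z = \d y$, then $hz$ is the projection of $y$ to $D$, so $\ell_\theta(hz) \le \ell_\theta(y)$. Choosing $y$ as in Definition \ref{def:beta} gives the bound on $h$.
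\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:depth}]
Use the model in (F2), so that $|\ell_\theta(y) - \ell_0(y)| \le \theta g(K)$ for every nonzero chain $y$. By the injectivity in (F1), a nonzero homogeneous boundary $z$ is $\d y$ for some $y$ with $\ell_0(y) \le \ell_0(z)$. Hence $\ell_\theta(y) \le \ell_\theta(z) + 2\theta g(K)$. Comparing with $\ell_1$ instead gives the bound $2(1-\theta)g(K)$. This proves the first inequality.

For the second, let $(\pi,h)$ and $(\pi',h')$ be the maps from Lemma \ref{lem:homotopy} for $K$ and $J$. On the tensor product in (F3), set $H = h \otimes 1 + \pi \otimes h'$. Then
\[
\d H + H\d = 1 + \pi \otimes \pi'.
\]
The map $\pi \otimes \pi'$ vanishes on boundaries, so every boundary $z$ equals $\d(Hz)$. Since $\ell_\theta$ is additive on tensor products of basis elements, $H$ increases $\ell_\theta$ by at most $\max\{\beta_K(\theta), \beta_J(\theta)\}$.
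\end{proof}

\section{Gluing generators}\label{sec:gluing}

We now prove Proposition \ref{prop:V}. In this section and the next, the knot is fixed and we omit it from the notation.

The functions $\theta \mapsto \ell_\theta(e)$, for basis elements $e$ in gradings $0$ and $1$, form a finite set of affine functions. Choose a partition
\[
0 = \theta_0 < \theta_1 < \dots < \theta_m = 1, \qquad \theta_{m-k} = 1 - \theta_k,
\]
containing every point of $[0,1]$ at which two distinct functions in this set agree. Their order is then constant on the interior of each interval $P_k = [\theta_{k-1}, \theta_k]$. By continuity, the partition has the following property.
\begin{enumerate}
\item[($*$)] Every nonempty set of chains in $C_0$ or in $C_1$ has an element that minimizes $\ell_\theta$ on that set simultaneously for all $\theta \in P_k$.
\end{enumerate}

Use ($*$) and \eqref{eq:gammadef} to choose generators $w_1, \dots, w_m$ with
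\begin{equation}\label{eq:w}
\ell_\theta(w_k) = \gamma(\theta) \quad \text{for all } \theta \in P_k.
\end{equation}
In particular, $w_1 \in C\{i \le 0\}$ and $w_m \in C\{j \le 0\}$. The boundary $w_k + w_{k+1}$ has $\ell_{\theta_k} \le \gamma(\theta_k)$. So for $1 \le k < m$ there is a chain $x_k \in C_1$ with
\begin{equation}\label{eq:x}
\d x_k = w_k + w_{k+1}, \qquad \ell_{\theta_k}(x_k) \le \gamma(\theta_k) + \beta(\theta_k).
\end{equation}
Let $X = x_1 + \dots + x_{m-1}$, so that $\d X = w_1 + w_m$.

\begin{lemma}\label{lem:split}
Let $a,c \in \Z$, and set $I = C\{i \le a\}$ and $J = C\{j \le c\}$. If a chain $y$ satisfies $\ell_\theta(y) < (1-\theta)a + \theta c + 1$ for some $\theta \in [0,1]$, then $y \in I + J$.
\end{lemma}

\begin{proof}
A basis element lying in neither $I$ nor $J$ has $i \ge a+1$ and $j \ge c+1$. Its value under $\ell_\theta$ is therefore at least $(1-\theta)a + \theta c + 1$.
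\end{proof}

The conclusion of the lemma does not involve $\theta$, so it can be applied to each $x_k$ with a different slope. This is why the errors do not accumulate.

\begin{proof}[Proof of Proposition \ref{prop:V}]
A generator in $C\{i \le a, j \le a+s\}$ has $\ell_\theta \le a + s\theta$ for all $\theta$. Together with \eqref{eq:Vdef} and \eqref{eq:gammadef}, this gives the lower bound.

For the upper bound, let $M = \sup_\theta(\gamma(\theta) + \beta(\theta) - s\theta)$, and put $a = \lfloor M \rfloor$ and $c = a+s$. Taking $\theta = 0$ and $\theta = 1$ shows that $a \ge 0$ and $c \ge 0$. With $I$ and $J$ as in Lemma \ref{lem:split}, we thus have $w_1 \in I$ and $w_m \in J$. By \eqref{eq:x},
\[
\ell_{\theta_k}(x_k) \le M + s\theta_k < (1-\theta_k)a + \theta_k c + 1.
\]
Hence every $x_k$ lies in $I+J$, and we may write $X = X_I + X_J$ with $X_I \in I$ and $X_J \in J$ in grading $1$. Consider the generator
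\begin{equation}\label{eq:z}
z = w_1 + \d X_I = w_m + \d X_J.
\end{equation}
The first expression lies in $I$ and the second lies in $J$. So $z \in C\{i \le a, j \le a+s\}$, and $V_s \le a \le M$.
\end{proof}

\section{The involutive correction terms}\label{sec:involutive}

In this section we prove Proposition \ref{prop:inv}. For $a \in \Z$, let $Q_a = C\{i \le a, j \le a\}$. The involutive correction terms are defined in \cite{HM} from the complex $Q_0$ with the map $\iota$. We use their chain-level description in \cite[Lemma 2.12]{HMZ}. After multiplying by a power of $U$, it reads as follows.

\begin{itemize}
\item $\Vl$ is the least $a$ for which there are a generator $z \in Q_a$ and a chain $Y \in Q_a$ with $\d Y = z + \iota z$.
\item $\Vu$ is the least $a$ for which there are chains $x,y \in Q_a$, in gradings $-1$ and $0$, and a chain $z \in C_0$, such that $\d z = x$, $\d y = x + \iota x$, and $y + z + \iota z$ is a generator.
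\end{itemize}

Given $a$, we write $I = C\{i \le a\}$ and $J = C\{j \le a\}$. Then $Q_a = I \cap J$, $\iota(I) \subset J$, and $\iota(J) \subset I$. By Lemma \ref{lem:split}, a chain with $\ell_\theta < a+1$ for some $\theta$ lies in $I + J$.

\begin{lemma}\label{lem:lower}
We have $\Vl \le \sup_\theta(\gamma(\theta) + 2\beta(\theta))$.
\end{lemma}

\begin{proof}
Let $a \ge 0$ be the integer part of the supremum. Construct $X = X_I + X_J$ and the generator $z \in Q_a$ as in \eqref{eq:z}. We will show that $z + \iota z$ is a boundary in $Q_a$.

Set $\tilde w_k = \iota w_{m+1-k}$ and $\tilde x_k = \iota x_{m-k}$. The partition and the function $\gamma$ are symmetric under $\theta \mapsto 1-\theta$. Therefore the generators $\tilde w_k$ also satisfy \eqref{eq:w}, and
\[
\d \tilde x_k = \tilde w_k + \tilde w_{k+1}, \qquad \ell_{\theta_k}(\tilde x_k) \le \gamma(\theta_k) + \beta(1-\theta_k).
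\]
We also have $\beta(1-\theta) = \beta(\theta)$, because $C$ is filtered chain homotopy equivalent to the complex obtained by exchanging $i$ and $j$ \cite{OSknots}.

By ($*$), applied to the set of primitives of $w_k + \tilde w_k$, there is a chain $v_k \in C_1$ with
\[
\d v_k = w_k + \tilde w_k, \qquad \ell_\theta(v_k) \le \gamma(\theta) + \beta(\theta) \quad \text{for all } \theta \in P_k.
\]
Since $\gamma$ and $\beta$ vanish at $0$ and $1$, we have $v_1 \in I$ and $v_m \in J$.

For $1 \le k < m$, the chain $x_k + \tilde x_k + v_k + v_{k+1}$ is a cycle in grading $1$, and hence a boundary. It has $\ell_{\theta_k} \le \gamma(\theta_k) + \beta(\theta_k)$. So it equals $\d R_k$ for some $R_k$ with
\[
\ell_{\theta_k}(R_k) \le \gamma(\theta_k) + 2\beta(\theta_k) < a+1.
\]
Thus $R = \sum_k R_k$ can be written as $R_I + R_J$ with $R_I \in I$ and $R_J \in J$. Summing over $k$ gives
\[
X + \iota X + v_1 + v_m = \d R.
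\]
We can therefore define
\[
Y = v_1 + X_I + \iota X_J + \d R_I = v_m + X_J + \iota X_I + \d R_J.
\]
The first expression lies in $I$ and the second lies in $J$, so $Y \in Q_a$. Finally, by \eqref{eq:z},
\[
\d Y = (w_1 + \d X_I) + \iota(w_m + \d X_J) = z + \iota z. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
We have $|\Vu - \gamma(\frac12)| \le \beta(\frac12)$.
\end{lemma}

\begin{proof}
Write $\ell = \ell_{1/2}$, and note that $\iota$ does not increase $\ell$.

First let $x,y,z$ be as in the description of $\Vu$, with $a = \Vu$. As $x$ is a boundary with $\ell(x) \le a$, there is a chain $z' \in C_0$ with $\d z' = x$ and $\ell(z') \le a + \beta(\frac12)$. The chain $z + z'$ is a cycle, and $\iota$ acts as the identity on $H_0(C) = \F$. Hence $y + z' + \iota z'$ is homologous to $y + z + \iota z$, and is again a generator. This gives $\gamma(\frac12) \le a + \beta(\frac12)$.

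For the other inequality, let $a = \lfloor \gamma(\frac12) + \beta(\frac12) \rfloor$. Choose a generator $w$ with $\ell(w) = \gamma(\frac12)$, and a chain $u \in C_1$ with $\d u = w + \iota w$ and $\ell(u) \le \gamma(\frac12) + \beta(\frac12)$. Both lie in $I + J$, so we may write $w = w_I + w_J$ and $u = u_I + u_J$. Set
\[
x = \d w_I = \d w_J, \qquad y = w_I + \iota w_J + \d u_I = w_J + \iota w_I + \d u_J, \qquad z = w_J.
\]
The two expressions for each of $x$ and $y$ show that $x,y \in Q_a$. We have $\d z = x$ and $\d y = x + \iota x$. Moreover, $y + z + \iota z = w + \d u_I$ is a generator. Hence $\Vu \le a$.
\end{proof}

Lemmas \ref{lem:lower} and \ref{lem:upper} together prove Proposition \ref{prop:inv}.

\section{Monotone invariants}\label{sec:monotone}

In this section we prove Theorem \ref{thm:monotone} by comparing an arbitrary knot with a multiple of the right-handed trefoil $T = T_{2,3}$. Recall that $f_T \equiv 1$.

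\begin{lemma}\label{lem:trefoil}
Let $K$ be as in Theorem \ref{thm:main}, with $g \ge 1$. If $r \in \Z$ and $r \ge \max f_K + 2g$, then $K \preceq rT$.
\end{lemma}

\begin{proof}
The knot $K \conn -rT$ is concordant to a connected sum $K'$ of knots of genus at most $g$. We have $f_{K'} = f_K - r \le -2g$. By the symmetry of $\Upsilon$, this means that $\gamma_{K'}(\theta) \le -2g\min\{\theta, 1-\theta\}$ for all $\theta$. Together with \eqref{eq:beta}, this gives $\gamma_{K'} + \beta_{K'} \le 0$. Proposition \ref{prop:V} now shows that $V_0(K') = 0$, and so $\nu^+(K \conn -rT) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
For part \eqref{it:F}, take $r = \lceil S(K) \rceil + 2g$ in Lemma \ref{lem:trefoil}. Then $F(K) \le F(rT) \le g_4(rT) \le r$. The last assertion follows by applying this bound to $nK$, for which $g$ can be chosen independently of $n$.

For part \eqref{it:hom}, first note that $\nu^+(K) = 0$ implies $f_K \le 0$, by Theorem \ref{thm:main} \eqref{it:nu}. So integration against a positive measure gives a monotone homomorphism.

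Conversely, let $\varphi$ be a monotone homomorphism, and put $c = \varphi(T)$. Since $\nu^+(-T) = 0$, we have $c \ge 0$. For any knot $K$, apply Lemma \ref{lem:trefoil} to $nK$ with $g = \max\{1, g(K)\}$ to obtain
\[
n\varphi(K) \le c\big(\lceil n \max f_K \rceil + 2g\big).
\]
Dividing by $n$ and letting $n \to \infty$ gives
\begin{equation}\label{eq:dominated}
\varphi(K) \le c \max f_K.
\end{equation}
Applied to both $K$ and $-K$, this shows that $|\varphi(K)| \le c \max |f_K|$.

Hence $\varphi$ descends to the subgroup $\{f_K \mid K \in \cC\}$ of $C^0([0,1],\R)$. It extends linearly to the rational span of this subgroup, and then by continuity to the closure of the span, which is a real subspace. The extension is still bounded above by the sublinear functional $f \mapsto c\max f$. By the Hahn--Banach theorem, it extends to a linear functional on all of $C^0([0,1],\R)$ with the same bound. This functional is nonpositive on nonpositive functions. By the Riesz representation theorem, it is integration against a finite positive Borel measure.
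\end{proof}

It remains to prove Corollary \ref{cor:tau} and the sharpness claim from the introduction. Both use the torus knots $T_{p,p+1}$. By \cite{OSlens}, the complex $\CFKi(T_{p,p+1})$ is a staircase. It is spanned over $\F[U,U^{-1}]$ by elements $a_0, \dots, a_{p-1}$ in grading $0$ and $b_1, \dots, b_{p-1}$ in grading $1$, where $\d b_r = a_{r-1} + a_r$ and the positions are
\[
a_r \colon \Big(\tbinom{r+1}{2}, \tbinom{p-r}{2}\Big), \qquad b_r \colon \Big(\tbinom{r+1}{2}, \tbinom{p-r+1}{2}\Big).
\]
The generators are the sums of an odd number of the $a_r$, so $\gamma(\theta) = \min_r \ell_\theta(a_r)$.

\begin{proof}[Proof of Corollary \ref{cor:tau}]
It is known that $\tau$ is a slice-torus invariant with $\tau \le \nu^+$ \cite{HomWu}. Let $\varphi$ be any slice-torus invariant with $\varphi \le \nu^+$. Then $\varphi$ is monotone, so it is given by a measure $\mu$ as in Theorem \ref{thm:monotone} \eqref{it:hom}. The total mass of $\mu$ is $\varphi(T) = 1$.

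Let $p \ge 3$ and $G = \binom p2 = g_4(T_{p,p+1})$. We have $\ell_\theta(a_0) = G\theta$ and $\ell_\theta(a_1) = G\theta + 1 - p\theta$. Hence $f_{T_{p,p+1}} \le G$ on $[0,1]$, with strict inequality on $(2/p, 1]$. Since $\varphi(T_{p,p+1}) = G$, the interval $(2/p,1]$ has measure zero. This holds for every $p$, so $\mu$ is the unit mass at $0$, and $\varphi = \tau$.
\end{proof}

\begin{example}
Let $p = 2k$. From the positions above, $V_0(T_{p,p+1}) = \binom{k+1}{2}$. The function $\gamma$ is concave and symmetric, so $L(0) = \gamma(\frac12) = k^2/2$. The gap is therefore $k/2$.

To estimate $\beta$, let $z$ be a nonzero boundary in grading $0$, and let $r_0 < r_1$ be the extreme indices of the $a_r$ that occur in it. Its unique primitive involves only the $b_r$ with $r_0 < r \le r_1$. The function $r \mapsto \ell_\theta(a_r)$ is convex, so $\ell_\theta(a_r) \le \ell_\theta(z)$ for $r_0 \le r \le r_1$. Moreover,
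\[
\ell_\theta(b_r) = \ell_\theta(a_{r-1}) + (1-\theta)r = \ell_\theta(a_r) + \theta(p-r).
\]
Averaging these two expressions with weights $\theta$ and $1-\theta$ gives $\ell_\theta(b_r) \le \ell_\theta(z) + \theta(1-\theta)p$ for $r_0 < r \le r_1$. There are no nonzero boundaries in odd gradings, so $\beta(\theta) \le k/2$. Thus $\gamma + \beta \le \binom{k+1}{2}$, and the upper bound in Proposition \ref{prop:V} is attained at $s = 0$.
\end{example}

\end{document}
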